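\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\DAKC}{\textsc{Dir-AKC}\xspace}

\begin{document}

\title{A Short Proof for the Directed Anchored $k$-Core Problem on Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textsc{Directed Anchored $k$-Core} problem asks whether a directed graph has an induced subgraph on at least $p$ vertices in which at most $b$ vertices have in-degree below $k$. Chitnis, Fomin and Golovach [FSTTCS 2013] proved that on $n$-vertex graphs of maximum degree at most $\Delta\leq 2k$ it can be solved in time $2^{O(\Delta^3b+\Delta^2bp)}\cdot n^{O(1)}$. We give a short proof of their theorem.
\begin{itemize}
\item The algorithm consists of a red-blue coloring, minimum cut computations and one \textsc{Knapsack} instance per coloring. It uses no important separators, and it treats small and large solutions alike.
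\item Its running time is $2^{O(\Delta p+\Delta^2b)}\cdot n^2\log n$, which for every fixed $\Delta$ is single-exponential in $p$.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}
Imagine $n\geq 5$ players at a round table, each of whom stays in the game only while the two players to the left stay. One of them dislikes a neighbor and gets up. The next two players follow, and soon the table is empty. Had the host paid the first player to remain, everyone would have stayed. On the other hand, a single payment cannot keep a group of intermediate size: once anybody leaves, the departures travel around the table and jump over the paid player. So even a host who wants just two players has to keep all $n$.

Bhawalkar, Kleinberg, Lewi, Roughgarden and Sharma~\cite{BKLRS} introduced the \textsc{Anchored $k$-Core} problem to model such interventions in social networks. We study its directed version, due to Chitnis, Fomin and Golovach~\cite{CFG}.

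\begin{center}
\noindent\framebox{\begin{minipage}{4.50in}
\textsc{Directed Anchored $k$-Core} (\DAKC)\\
\emph{Input}: A directed graph $G$ and integers $b\geq 0$ and $k,p\geq 1$.\\
\emph{Question}: Are there sets $A\subseteq H\subseteq V(G)$ with $|A|\leq b$ and $|H|\geq p$ such that each vertex of $H\setminus A$ has at least $k$ in-neighbors in $H$?
\end{minipage}}
\end{center}
Such a pair $(A,H)$ is a \emph{solution}, with \emph{anchors} $A$ and \emph{core} $H$. The round table has $k=2$, $b=1$ and maximum degree four. It shows the main obstacle: the size of the smallest core is not bounded by any function of the parameters.

\medskip
\noindent\textbf{Parameterized Complexity:} A problem is \emph{fixed-parameter tractable} (FPT) with respect to a parameter $\kappa$ if inputs of size $n$ can be decided in time $f(\kappa)\cdot n^{O(1)}$ for a computable $f$. Hardness for the class W[1] is the standard evidence that no such algorithm exists. See~\cite{book} for an introduction.

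\medskip
\noindent\textbf{Previous Results:} On undirected graphs the problem is polynomial for $k\leq 2$ and NP-hard for $k\geq 3$~\cite{BKLRS}. Chitnis, Fomin and Golovach~\cite{CFG} showed that \DAKC is NP-complete for each $k\geq 1$, and that with parameter $p$ it is FPT for $k=1$ and W[1]-hard for each $k\geq 2$. Their main algorithmic result~\cite[Theorem~4]{CFG} solves \DAKC in time $2^{O(\Delta^3b+\Delta^2bp)}\cdot n^{O(1)}$ on graphs of maximum degree at most $\Delta$ whenever $k\geq\Delta/2$.

Their proof, the only one we know of, finds small cores by random separation~\cite{CCC} and \textsc{Knapsack}. This suffices when $k>\Delta/2$. For $k=\Delta/2$, the graph is preprocessed, and a decomposition of a large core into walks produces a core in which one vertex is reachable from all others. A first enumeration of important separators~\cite{Marx,CHM} confines this core to a region where the arcs entering it can be guessed. A second enumeration finds the anchors.

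\medskip
\noindent\textbf{Our Results:} In Section~\ref{sec:bound-deg} we prove the theorem with a single three-step algorithm, whose running time is $2^{O(\Delta p+\Delta^2b)}\cdot n^2\log n$. The idea is to use the coloring to isolate \emph{just $p$ vertices of the core}, one connected piece in each of some of its components. The price of keeping a piece is an ordinary minimum cut, which accounts for the rest of the component however large it is. The same coloring also guesses which arcs should be deleted before the cuts are computed. Since a coloring does not need to know where these arcs lie, the core never has to be located first.

Several ingredients come from~\cite{CFG}: running \textsc{Knapsack} on the red components (their Lemma~2), the degree count in our Lemma~\ref{lem:heavy} (their Claim~B), and deleting arcs so that the anchors become a separator (their Claim~F). We prove everything that we need from these. Random separation is due to Cai, Chan and Chan~\cite{CCC} and builds on color coding~\cite{AYZ}. Letting a small connected set, found by a coloring, stand for a large side of a cut is familiar from randomized contractions~\cite{CCHPP}. What is new is the combination described above. Apart from textbook algorithms, the only result our proof imports is the construction of universal sets.

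\section{Preliminaries}\label{sec:defs}
Graphs are finite and directed, and have no loops or parallel arcs; opposite arcs are allowed. An arc $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. We write $d_G^-(v)$ and $d_G^+(v)$ for the in- and out-degree of $v$ in $G$, and the \emph{degree} of $v$ is their sum. The subgraph induced by $U\subseteq V(G)$ is $G[U]$. Paths are directed and may consist of one vertex. Adjacency, connectivity and components ignore the directions of arcs, and we identify a component with its vertex set.

For vertex sets $S,T$ of a graph $F$, an \emph{$S$--$T$ separator} is a set of vertices that meets every path from $S$ to $T$. It is allowed to contain vertices of $S\cup T$. With unit vertex capacities, at most $b+1$ rounds of the Ford--Fulkerson algorithm~\cite{FF} either find a minimum $S$--$T$ separator or show that all separators have more than $b$ vertices. This takes time $O((b+1)(|V(F)|+|E(F)|))$.

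Our colorings come from the universal sets of Naor, Schulman and Srinivasan; see also~\cite[Chapter~5]{book}.

\begin{lemma}[\cite{NSS}]\label{lem:universal}
Given a set $X$ of $N\geq 2$ elements and an integer $r\geq 1$, one can construct in time $2^{O(r)}\cdot N\log N$ a family of $2^{O(r)}\cdot\log N$ red-blue colorings of $X$ such that every red-blue coloring of at most $r$ elements of $X$ extends to a member of the family.
\end{lemma}

\section{\DAKC on graphs of bounded degree}\label{sec:bound-deg}
Throughout this section $(G,b,k,p)$ is an instance of \DAKC, where $G$ has $n$ vertices and maximum degree at most $\Delta$, and $k\geq\Delta/2$. A vertex $v$ is \emph{heavy} if $d_G^-(v)>k$. A non-anchor vertex of a core that is not heavy needs all of its in-neighbors. Only heavy vertices have a choice, and a core contains few of them.

\begin{lemma}\label{lem:heavy}
If $(A,H)$ is a solution, then at most $\Delta b$ vertices of $H\setminus A$ are heavy.
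\end{lemma}

\begin{proof}
The numbers $\sigma(v)=d_{G[H]}^-(v)-d_{G[H]}^+(v)$, for $v\in H$, sum to zero. If $v\in H\setminus A$, then
$$\sigma(v)\geq k-(\Delta-d_G^-(v))\geq d_G^-(v)-k\geq 0,$$
so $\sigma(v)\geq 1$ when $v$ is heavy. Each of the at most $b$ anchors has $\sigma(v)\geq-\Delta$, and the bound follows.
\end{proof}

Next we turn separators into solutions.

\begin{lemma}\label{lem:cut}
Let $F$ be obtained from $G$ by deleting arcs, and let $S=\{v\mid d_F^-(v)<k\}$. If $A$ is an $S$--$T$ separator in $F$ with $|A|\leq b$ and $|T|\geq p$, then $(A,H)$ is a solution for some set $H$.
\end{lemma}

\begin{proof}
Let $H$ consist of all vertices that cannot be reached from $S$ by a path of $F$ avoiding $A$. Then $H\supseteq A\cup T$. A vertex $v\in H\setminus A$ is not in $S$, so it has at least $k$ in-neighbors in $F$. All of them are in $H$, since a path from $S$ to one of them that avoids $A$ could be continued to $v$.
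\end{proof}

We are ready for the algorithm.

\begin{theorem}\label{thm:main}
Let $\Delta\geq 1$ and $k\geq\Delta/2$. On $n$-vertex directed graphs of maximum degree at most $\Delta$, \DAKC has a deterministic algorithm with running time $2^{O(\Delta p+\Delta^2b)}\cdot n^2\log n$.
\end{theorem}

\begin{proof}
We may assume that $n\geq 2$. Apply Lemma~\ref{lem:universal} to $X=V(G)\cup E(G)$ with $r=(\Delta+1)p+\Delta^2b$. A \emph{red component} of a coloring is a component of the subgraph of $G$ induced by the red vertices; the colors of arcs play no role in this definition. For each coloring in the family, do the following.
\begin{enumerate}
\item Obtain $F$ from $G$ by deleting every blue arc with a heavy head. Let $S=\{v\mid d_F^-(v)<k\}$.
\item For each red component $C$, compute a minimum $S$--$C$ separator $A_C$ in $F$. Discard $C$ if the minimum exceeds $b$.
\item Answer YES if some collection $\mathcal{C}$ of the remaining red components satisfies $\sum_{C\in\mathcal{C}}|A_C|\leq b$ and $\sum_{C\in\mathcal{C}}|C|\geq p$.
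\end{enumerate}
If no coloring gives YES, answer NO.

Step~2 computes at most $n$ separators, each in time $O((b+1)\Delta n)$. Step~3 is a \textsc{Knapsack} instance with at most $n$ items and capacity $b$, which dynamic programming solves in time $O((b+1)n)$. As $|X|\leq(\Delta+1)n$ and $\Delta,b+1\leq r$, the total time is $2^{O(r)}\cdot n^2\log n$.

\medskip
Suppose that the algorithm answers YES. The set $T=\bigcup_{C\in\mathcal{C}}C$ has at least $p$ vertices, and $\bigcup_{C\in\mathcal{C}}A_C$ is an $S$--$T$ separator in $F$ with at most $b$ vertices. By Lemma~\ref{lem:cut}, a solution exists.

\medskip
Conversely, let $(A,H)$ be a solution. List the vertices of $G[H]$ component by component, each component in the order of a breadth-first search that ignores directions. Let $T$ consist of the first $p$ vertices of the list, and let $H_1,\ldots,H_\ell$ be the components that meet $T$. Each set $T_i=T\cap H_i$ is connected and no arc joins two of them, so $T_1,\ldots,T_\ell$ are the components of $G[T]$. Prescribe colors as follows.
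\begin{itemize}
\item[(i)] The vertices of $T$ are red, and the vertices outside $T$ that are adjacent to $T$ are blue.
\item[(ii)] An arc whose head is a heavy vertex of $H\setminus A$ is red if its tail is in $H$, and blue otherwise.
\end{itemize}
Condition~(i) colors at most $(\Delta+1)p$ vertices. By Lemma~\ref{lem:heavy}, condition~(ii) colors at most $\Delta^2b$ arcs. Hence some coloring in the family satisfies both, and we consider the iteration for this coloring. By~(i), each $T_i$ is a red component.

\medskip
\noindent{\bf Claim.} {\it For each $i$, the set $A\cap H_i$ is an $S$--$T_i$ separator in $F$.}

\medskip
To see this, let $v\in H_i\setminus A$. The in-neighbors of $v$ in $F$ are exactly its in-neighbors in $G[H]$. If $v$ is heavy, this is condition~(ii). If not, then no arc entering $v$ was deleted, and $v$ has at most $k$ in-neighbors in $G$ and at least $k$ in $G[H]$, so they all lie in $H$. In either case $v\notin S$, and all in-neighbors of $v$ in $F$ belong to $H_i$. Now take a path of $F$ that ends in $T_i$ and avoids $A\cap H_i$. Traced backwards, it never leaves $H_i\setminus A$, so it does not start in $S$. This proves the claim.

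\medskip
By the claim, no $T_i$ is discarded in Step~2, and
$$\sum_{i=1}^{\ell}|A_{T_i}|\leq\sum_{i=1}^{\ell}|A\cap H_i|\leq b,\qquad\sum_{i=1}^{\ell}|T_i|=p.$$
Thus Step~3 answers YES.
\end{proof}

The theorem of Chitnis, Fomin and Golovach follows for all values of the parameters.

\begin{corollary}[{\cite[Theorem~4]{CFG}}]\label{cor:cfg}
Let $\Delta\geq 1$ and $k\geq\Delta/2$. On $n$-vertex directed graphs of maximum degree at most $\Delta$, \DAKC is solvable in time $2^{O(\Delta^3b+\Delta^2bp)}\cdot n^{O(1)}$.
\end{corollary}

\begin{proof}
If $b\geq 1$, then $\Delta p+\Delta^2b\leq\Delta^2bp+\Delta^3b$, and Theorem~\ref{thm:main} applies. If $b=0$, delete vertices of in-degree below $k$ as long as there are any. No vertex of a core without anchors is ever deleted, so the instance has a solution exactly when at least $p$ vertices remain. This takes polynomial time.
\end{proof}

If $b\geq p$, then an instance has a solution exactly when $p\leq n$. So we may assume $b<p$ in Theorem~\ref{thm:main}, which gives the following.

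\begin{corollary}\label{cor:fixed}
For each fixed $\Delta$ and all $k\geq\Delta/2$, \DAKC is solvable in time $2^{O(p)}\cdot n^2\log n$ on $n$-vertex directed graphs of maximum degree at most $\Delta$.
\end{corollary}

\section{Conclusions}\label{sec:concl}
We have shown that random separation, with minimum cuts as the costs of the red components, solves \DAKC for $k\geq\Delta/2$ regardless of the size of the core. For $k=1$, the bound of Corollary~\ref{cor:fixed} holds without any degree restriction~\cite[Theorem~2]{CFG}. Together, the two results improve the time for graphs of maximum degree four from $2^{O(bp)}\cdot n^{O(1)}$~\cite[Corollary~1]{CFG} to $2^{O(p)}\cdot n^2\log n$.

The assumption $k\geq\Delta/2$ enters the proof only through Lemma~\ref{lem:heavy}. Without it, a core may contain arbitrarily many heavy vertices. Our argument therefore does not settle the question of~\cite{CFG} whether \DAKC is FPT with parameter $p$ for $\Delta=5$ and $k=2$.

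\end{document}
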